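\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newcommand{\newreptheorem}[2]{%
\newenvironment{rep#1}[1]{%
 \def\rep@title{#2 \ref{##1}}%
 \begin{rep@theorem}}%
 {\end{rep@theorem}}}
\makeatother

\newtheorem{thm}{Theorem}
\newreptheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newreptheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\li}{li}

\begin{document}

\title{Optimal divisor function inequalities and smooth numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the best upper bound for the average of $\tau(n)^s$ over a sequence with level of distribution $x^\delta$, or equivalently the best majorant of $\tau(n)^s$ by a sum over divisors $d\le x^\delta$. The optimal constant is doubly exponential in $s/\delta$, and we give a formula for its logarithm. For the divisor function itself this logarithm is $2\li(2^{1/\delta-1})-\li(2^{1/\delta})+O(1/\delta)$. The upper bound comes from a new explicit divisor inequality, and the matching lower bound comes from smooth numbers.
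\end{abstract}

\section{Introduction}

Suppose that all we know about a sequence of integers $n\le x$ is how many of its terms are divisible by each $d\le x^\delta$. How large can the average of $\tau(n)^s$ over the sequence be?

One approach, which goes back to van der Corput \cite{vdc} and Landreau \cite{landreau}, is to sum an inequality of the form
\begin{align}\label{old}
\tau(n)^s \ll \sum_{\substack{d\mid n\\ d\le n^{\delta}}} \tau(d)^{\beta}.
\end{align}
For $\delta\le\frac12$ and $\beta\ge0$, Brady \cite{brady}, extending work of Munshi \cite{munshi} on squarefree $n$, proved \eqref{old} whenever $\beta>(s-H(\delta))/\delta$. Here $H$ is the binary entropy function, and the threshold is sharp. The resulting bound for the average is $(\log x)^{2^\beta}$, where $2^\beta>\delta 2^{s/\delta}/e$, while the average over all integers has order $(\log x)^{2^s-1}$.

A second approach, due to Erd\H{o}s \cite{erdos} and Wolke \cite{wolke}, gives the correct power of $\log x$. It was developed further in \cite{shiu, nt, ckps}, and Matthiesen \cite{matthiesen} turned it into a majorant for $\tau$. In this approach the loss moves into the constant. As far as we know, the true size of that constant has not been determined, nor has it been shown that a large loss is necessary. We address both points by optimizing over all possible weights in place of $\tau(d)^\beta$.

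\begin{defn}
Let $f$ be a nonnegative arithmetic function. A \emph{majorant of level $D$} for $f$ on $[1,x]$ is a function $\theta(n)=\sum_{d\mid n}\lambda_d$, with real weights $\lambda_d$ vanishing for $d>D$, such that $\theta(n)\ge f(n)$ for all $n\le x$. We write $M(f;x,D)$ for the least possible value of $\frac1x\sum_{n\le x}\theta(n)$, and $M^+(f;x,D)$ for the least possible value when all the weights are nonnegative.
\end{defn}

By linear programming duality,
\begin{align}\label{dual}
M(f;x,D)=\max\bigg\{\frac1x\sum_{n\le x}a_nf(n)\ :\ a_n\ge0,\ \sum_{\substack{n\le x\\ d\mid n}}a_n=\Big\lfloor\frac xd\Big\rfloor\text{ for all }d\le D\bigg\},
\end{align}
and $M^+$ is the same maximum with the equalities relaxed to upper bounds. So $M$ answers our opening question for sequences which are distributed exactly like the integers up to level $D$.

For real $y\ge2$, let $\tau_y(n)$ be the $n$th coefficient of the Dirichlet series $\zeta^y$, so that
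\[
\tau_y(p^a)=\prod_{b=1}^a\Big(1+\frac{y-1}{b}\Big).
\]
The following theorem, which is our main result, is proved in section 4.

\begin{repthm}{main}
For each $\varepsilon\in(0,1]$ there is a constant $C$ with the following property. Let $y\ge2$, $0<\delta<1$ and $Y=y^{1/\delta}$, and suppose that $\log x\ge C(yY)^{1+\varepsilon}$. If $\mu^2(n)y^{\omega(n)}\le f(n)\le\tau_y(n)$ for all $n$, then
\[
M^+(f;x,x^\delta)=(\log x)^{y-1}\exp\bigg(y\li\Big(\frac Yy\Big)-\li(Y)+O_\varepsilon\Big(y\log\frac{Y}{1-\delta}\Big)\bigg).
\]
If $\delta\le\frac12$, then the same formula holds for $M(f;x,x^\delta)$.
\end{repthm}

The theorem applies to $f=\tau_k$ with $y=k$. It also applies to $f=\tau^s$ with $s\ge1$ and $y=2^s$, since $(1+1/b)^s\le1+(2^s-1)/b$ by convexity. For $\delta\le\frac12$, the asymptotic expansion of $\li$ gives
\begin{align}\label{size}
y\li\Big(\frac Yy\Big)-\li(Y)\sim\frac{\delta^2}{1-\delta}\cdot\frac{y^{1/\delta}}{\log y}\qquad\text{as }Y\to\infty.
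\end{align}
Thus the optimal constant for $\tau^s$ is doubly exponential in $s/\delta$, even when negative weights are allowed. For fixed $s$, the theorem determines this constant up to a factor which is a bounded power of its logarithm.

The range of uniformity is also nearly optimal. For fixed $y$ and $Y\ge(\log x)^{1+\varepsilon}$, the formula would exceed the largest value of $\tau_y$ on $[1,x]$. Since $\delta$ may depend on $x$, we can say exactly which levels of distribution give the right power of the logarithm.

\begin{repcor}{threshold}
Let $\delta=\delta(x)\le\frac12$. Then $M(\tau;x,x^\delta)=(\log x)^{1+o(1)}$ as $x\to\infty$ if and only if $\delta^22^{1/\delta}=o(\log\log x)$.
\end{repcor}

The upper bound rests on an explicit replacement for \eqref{old}, proved in section 2. For $\gamma>0$, define multiplicative functions $F_\gamma$ and $h_\gamma$ by
\[
F_\gamma(p^a)=\prod_{b=1}^a\max\bigg(1,\Big(1+\frac{y-1}{b}\Big)p^{-\gamma}\bigg),\qquad F_\gamma(n)=\sum_{d\mid n}h_\gamma(d).
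\]
Then $h_\gamma\ge0$, and $h_\gamma(p)=\max(0,yp^{-\gamma}-1)$.

\begin{repthm}{pointwise}
If $y\ge2$, $1\le D<x$ and $n\le x$, then
\[
\tau_y(n)\le\sum_{i\ge1}e^{i+1}\sum_{\substack{d\mid n\\ Dx^{-(y-1)/i}<d\le D}}h_{i/\log x}(d).
\]
\end{repthm}

We take from \cite{brady} the idea of sampling a random divisor of $n$. The new ingredient is to let this divisor grow with time, at rates depending on the sizes of the primes, and to stop it just before it passes $D$. For the lower bound, we show that the squarefree smooth numbers, suitably weighted, account for almost all of the loss. The estimate that this requires is proved in section 3.

Two questions are left open. We do not obtain an asymptotic formula for the optimal constant itself, and for $\delta>\frac12$ our lower bound covers only nonnegative weights.

\section{A random divisor which stops just below a given size}

We first record a fact about the support of $h_\gamma$. We have $h_\gamma(p^b)\ne0$ exactly when $p^\gamma<1+(y-1)/b$, and in that case
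\begin{align}\label{support}
p<y^{1/\gamma}\qquad\text{and}\qquad p^b<e^{(y-1)/\gamma}.
\end{align}

\begin{thm}\label{pointwise}
If $y\ge2$, $1\le D<x$ and $n\le x$, then
\[
\tau_y(n)\le\sum_{i\ge1}e^{i+1}\sum_{\substack{d\mid n\\ Dx^{-(y-1)/i}<d\le D}}h_{i/\log x}(d).
\]
\end{thm}
\begin{proof}
Put $\gamma_i=i/\log x$ and $T_i=Dx^{-(y-1)/i}$, so that $T_1<1$ and $T_i<D$ for all $i$. For each prime power $p^b$ dividing $n$, with $b\ge1$, let
\[
v_i(p^b)=\max\bigg(1,\Big(1+\frac{y-1}{b}\Big)p^{-\gamma_i}\bigg).
\]
Choose $I\ge1$ so large that $v_{I+1}$ is identically $1$.

We mark prime powers dividing $n$ in rounds numbered $i=I,I-1,\ldots,1$. In round $i$ we visit the unmarked prime powers in a fixed order, and mark each one with probability $1-v_{i+1}(p^b)/v_i(p^b)$, using independent coin tosses. Let $X$ be the least common multiple of the prime powers marked so far, and let $X_i$ be its value at the end of round $i$.

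At the end of round $i$, the prime powers are unmarked independently with probabilities $1/v_i(p^b)$. Hence for $k\mid n$ the probability that $X_i$ divides $k$ is $F_{\gamma_i}(k)/F_{\gamma_i}(n)$. Also $F_{\gamma_i}(n)\ge\tau_y(n)n^{-\gamma_i}\ge\tau_y(n)e^{-i}$. By M\"obius inversion, for $d\mid n$ we get
\begin{align}\label{law}
\PP[X_i=d]=\frac{h_{\gamma_i}(d)}{F_{\gamma_i}(n)}\le\frac{e^ih_{\gamma_i}(d)}{\tau_y(n)}.
\end{align}

At the start of round $i$, and after each coin toss in that round, test whether $X>T_i$. Since $T_1<1$, some test succeeds. We claim that $X\le D$ at the first success. If this success comes at the start of round $i$, then either $X=1$ or $X\le T_{i+1}$. Otherwise $X$ was at most $T_i$ just before some $p^b$ was marked. This prime power has $v_i(p^b)>1$, so $p^b<D/T_i$ by \eqref{support}, and the claim follows.

Condition on the history up to the first success. Since $v_{i+1}(p^b)/v_i(p^b)\ge p^{-1/\log x}$, the probability that nothing more is marked in the current round is at least
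\[
\prod_{p^b\mid n}p^{-1/\log x}=n^{-1/\log x}\ge\frac1e.
\]
It follows that $\sum_{i=1}^I\PP[T_i<X_i\le D]\ge1/e$, and we finish by applying \eqref{law}.
\end{proof}

\begin{rem}
For squarefree $n$, the divisor $X_i$ contains each prime $p\mid n$ with probability $\max(0,1-p^{\gamma_i}/y)$. In \cite{brady} this probability is $\delta$ for every prime. The comparison of $\tau(n)$ with $n^\gamma$ one prime power at a time is the device behind Ramanujan's superior highly composite numbers \cite{ramanujan}.
\end{rem}

\section{A lower bound for a sum over smooth numbers}

From now on $y\ge2$ and $0<\delta<1$, and we use the notation
\[
Y=y^{1/\delta},\quad Q=yY,\quad L=\log y,\quad W=\log Y,\quad \ell=\log x,\quad D=x^\delta.
\]
Note that $W>L\ge\log2$ and $1/\delta\ll W$. We fix $\varepsilon\in(0,1]$ and assume that
\begin{align}\label{range}
\ell\ge CQ^{1+\varepsilon},
\end{align}
where $C$ is sufficiently large. Implied constants and $C$ may depend on $\varepsilon$, but not on $x$, $y$ or $\delta$. We also put
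\[
E(\xi)=\int_0^\xi\frac{e^t-1}{t}\,dt,\qquad G(\xi)=yE(\xi-L)-E(\xi).
\]
Since $0\le E(\xi)\le e^\xi$ for $\xi\ge0$, we have $|G(\xi)|\le e^\xi$ for $\xi\ge L$. Since $\li(e^\xi)-\log\xi-E(\xi)$ is Euler's constant, and $W-L=(1-\delta)W$, we have
\begin{align}\label{Gli}
G(W)=y\li\Big(\frac Yy\Big)-\li(Y)+O\Big(y\log\frac{Y}{1-\delta}\Big).
\end{align}

\begin{defn}
A \emph{density} is a nonnegative multiplicative function $g$ such that $g(p^b)\ll p^{-b}$ for all prime powers, and such that for some constant $c$ and every $B>0$ we have
\[
\sum_{p\le t}g(p)=\log\log t+c+O_B\big((\log t)^{-B}\big)\qquad(t\ge2).
\]
\end{defn}

The function $g(d)=1/d$ is a density by the prime number theorem. In statements involving a density $g$, the implied constants and $C$ may also depend on $g$.

\begin{lem}\label{mertens}
If $g$ is a density, $z\ge2$, $0<\sigma\le1$ and $B>0$, then
\[
\sum_{p\le z}g(p)p^\sigma=\log\log z+E(\sigma\log z)+O_B(1+\sigma^Bz^\sigma).
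\]
\end{lem}
\begin{proof}
If $z\le e^{1/\sigma}$, this follows from $p^\sigma=1+O(\sigma\log p)$. Otherwise the primes up to $e^{1/\sigma}$ contribute $\log(1/\sigma)+O(1)$. By partial summation, the remaining primes contribute
\[
\int_1^{\sigma\log z}\frac{e^t}{t}\,dt+O_B(\sigma^Bz^\sigma),
\]
and the integral is $E(\sigma\log z)+\log(\sigma\log z)+O(1)$.
\end{proof}

The next lemma says that Rankin's upper bound for a certain sum is nearly sharp. The induction in its proof follows Hildebrand's method for counting smooth numbers \cite{hildebrand}.

\begin{lem}\label{smooth}
There is a number $z$ with $x^{1/(6Y)}\le z\le x^{1/4}$ for which the following holds. Let $\sigma=W/\log z$ and $w=z^{1/(2W)}$, and let $\cM$ be the set of squarefree numbers with all prime factors in $(w,z]$. Then
\[
\sum_{\substack{m\in\cM\\ m\le x/z}}y^{\omega(m)}m^{\sigma-1}\ge D^\sigma e^{G(W)-O(yW)}\sum_{m\in\cM}m^{\sigma-1}.
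\]
\end{lem}
\begin{proof}
For any $z\ge x^{1/(6Y)}$ we have $\log w\ge\ell/(12YW)$, so \eqref{range} gives
\begin{align}\label{wlarge}
w\ge Q^{20y},\qquad\sigma=\frac1{2\log w}\le Q^{-\varepsilon/2}.
\end{align}
Put $\gamma=\delta\sigma$, so that $z^\gamma=y$ and $x^\gamma=D^\sigma$. In this proof $p$ runs over the primes in $(w,z]$. Define
\[
r_p=yp^{\sigma-\gamma-1}\le\frac Yp,\qquad Z=\prod_p(1+r_p),\qquad\nu(z)=\sum_p\frac{r_p\log p}{1+r_pp^\gamma}.
\]
The function $\nu$ is right continuous, and an upward jump at $z$ has size at most $\log z$. Also $\nu(z)\le2Y\log z$, so $\nu(z)+4\log z<\ell$ at $z=x^{1/(6Y)}$. Let $z\ge x^{1/(6Y)}$ be the least number with $\nu(z)+4\log z\ge\ell$. Then $z\le x^{1/4}$, and $\nu=\nu(z)$ satisfies
\begin{align}\label{nu}
\ell-4\log z\le\nu\le\ell-3\log z.
\end{align}
Set
\[
A(t)=\sum_{\substack{m\in\cM\\ m\le t}}y^{\omega(m)}m^{\sigma-1},\qquad R(t)=t^{-\gamma}A(t).
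\]
Since $A$ is nondecreasing, we have
\begin{align}\label{slow}
R(t')\ge y^{-j}R(t)\qquad\text{for }t\le t'\le tz^j.
\end{align}

We first find one point at which $R$ is large. Choose $m\in\cM$ at random with probability $Z^{-1}\prod_{p\mid m}r_p$. By \eqref{wlarge} and \eqref{nu},
\[
\EE[\log m]=\sum_p\frac{r_p\log p}{1+r_p}\le\nu+y\sum_pr_p^2\log p\le\nu+\log z\le\ell-2\log z.
\]
Markov's inequality now gives $\PP[m\le x/z]\ge(\log z)/\ell\ge1/(6Y)$. The interval $[1,x/z]$ is covered by at most $6Y$ intervals $(t/z,t]$ with $1\le t\le x/z$. One of them, say $(t_0/z,t_0]$, therefore contains $m$ with probability at least $(6Y)^{-2}$. Hence $R(t_0)\ge Z/(36yY^2)$, and by \eqref{slow},
\[
R(t)\ge R_0:=\frac{Z}{36y^2Y^2}\qquad\text{for }t_0\le t\le t_0z.
\]

Next we carry this bound forward. Writing $\log m=\sum_{p\mid m}\log p$, we find
\[
A(t)\log t\ge\sum_pr_pp^\gamma\log p\sum_{\substack{k\in\cM,\ p\nmid k\\ k\le t/p}}y^{\omega(k)}k^{\sigma-1}\ge\sum_p\frac{r_pp^\gamma\log p}{1+r_pp^\gamma}A(t/p),
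\]
that is,
\[
R(t)\log t\ge\sum_p\frac{r_p\log p}{1+r_pp^\gamma}R(t/p).
\]
If $t_0z<t\le e^\nu$, then every $t/p$ lies in $[t_0,t/2]$, and the coefficients on the right add up to $\nu\ge\log t$. By induction over dyadic ranges, $R(t)\ge R_0$ for all $t$ between $t_0$ and $t_1=\max(t_0,e^\nu)$. By \eqref{nu} we have $t_1\le x/z\le t_1z^3$, so \eqref{slow} gives
\[
A(x/z)\ge x^\gamma y^{-4}R_0\ge D^\sigma Ze^{-O(W)}.
\]

Finally, $\sum_pr_p^2\le1$ by \eqref{wlarge}, and so
\[
\log Z-\log\sum_{m\in\cM}m^{\sigma-1}\ge\sum_p\frac{yp^{\sigma-\gamma}-p^\sigma}{p}-1=G(W)+(y-1)\log(2W)+O(y).
\]
Here we applied Lemma \ref{mertens} at both $z$ and $w$, with $B=2/\varepsilon$, so that $\sigma^BY\le1$.
\end{proof}

\section{Optimal divisor sum inequalities}

We keep the notation of section 3 and the assumption \eqref{range}. We begin by averaging the inequality of Theorem \ref{pointwise}.

\begin{prop}\label{upper}
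There is a majorant of level $D$ for $\tau_y$ on $[1,x]$, with weights $\lambda_d\ge0$, such that for any density $g$ we have
\[
\sum_{d\le D}\lambda_dg(d)\le\ell^{y-1}e^{G(W)+O(yW)}.
\]
\end{prop}
\begin{proof}
We take the weights from Theorem \ref{pointwise}. Then $\sum_d\lambda_dg(d)=\sum_{i\ge1}S_i$, where
\[
S_i=e^{i+1}\sum_{T_i<d\le D}h_\gamma(d)g(d),\qquad\gamma=\frac i\ell,\qquad T_i=Dx^{-(y-1)/i}.
\]
Fix $i$, and put $z=y^{1/\gamma}$, so that $\log z=L\ell/i$. We may assume that $h_\gamma(d)\ne0$ for some $d>T_i$. By \eqref{support}, such a $d$ is at most $e^{(y-1)\pi(z)/\gamma}$, and so
\[
\delta\ell<\frac{(y-1)(\pi(z)+1)\log z}{L}\ll yz.
\]
Together with \eqref{range}, this gives $z\ge(eY)^{1+\varepsilon/2}$. In particular, only finitely many $i$ contribute to the weights.

Let $\xi$ be either $W$ or $W+1$, and put $\sigma=\xi/\log z\le1/(1+\varepsilon/2)$. By Rankin's trick,
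\begin{align}\label{rankin}
S_i\le e^{i+1}T_i^{-\sigma}\sum_dh_\gamma(d)g(d)d^\sigma=e^{i(1-\xi/W)+O(yW)}\prod_{p\le z}\sum_{b\ge0}h_\gamma(p^b)g(p^b)p^{b\sigma}.
\end{align}
Write $u_p=yp^{\sigma-1}$, and note that $h_\gamma(p^b)\le\tau_y(p^b)\le y^b$. If $u_p\le\frac12$, the factor at $p$ is $1+h_\gamma(p)g(p)p^\sigma+O(u_p^2)$. If $u_p>\frac12$, it is $O((1-p^{\sigma-1})^{-y})$, which is at most $e^{O(u_p)}$ because $\sigma$ is bounded away from $1$. So the logarithm of the product in \eqref{rankin} is at most
\[
\sum_{p\le z}g(p)(yp^{\sigma-\gamma}-p^\sigma)+O(\Delta),\qquad\text{where }\Delta=\sum_{p\le z}\min(u_p,u_p^2).
\]
Applying Lemma \ref{mertens} with $B=4/\varepsilon$, and using $\log z\le L\ell$, we obtain
\begin{align}\label{Si}
S_i\le\ell^{y-1}\exp\Big(G(\xi)+i\big(1-\xi/W\big)+O\big(yW+\Delta+\sigma^BY\big)\Big).
\end{align}

If $i\le Q^{1+\varepsilon/2}$, we choose $\xi=W$. Then $\sigma=i/(\delta\ell)$, which by \eqref{range} is at most $\min(\frac13,\frac1L,Q^{-\varepsilon/4})$. Thus $\sigma^BY\le1$, and
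\[
\Delta\le\sum_{p\le y}yp^{\sigma-1}+\sum_{p>y}y^2p^{2\sigma-2}\ll y^{1+2\sigma}\log y\ll yW.
\]
Each of these $e^{O(W)}$ values of $i$ therefore has $S_i\le\ell^{y-1}e^{G(W)+O(yW)}$.

If $i>Q^{1+\varepsilon/2}$, we choose $\xi=W+1$. Then $u_p\le eQ/p$ for $p\le z$, so $\Delta\ll Q\log Q$. Since $G(W+1)=G(W)+O(Y)$, inequality \eqref{Si} shows that these values of $i$ contribute at most
\[
\ell^{y-1}e^{G(W)}\sum_{i>Q^{1+\varepsilon/2}}e^{O(Q\log Q)-i/W}\ll W\ell^{y-1}e^{G(W)}.\qedhere
\]
\end{proof}

\begin{prop}\label{lower}
Let $\theta$ be a majorant of level $D$ for $\mu^2(n)y^{\omega(n)}$ on $[1,x]$. If its weights are nonnegative, or if $\delta\le\frac12$, then
\[
\frac1x\sum_{n\le x}\theta(n)\ge\ell^{y-1}e^{G(W)-O(yW)}.
\]
\end{prop}
\begin{proof}
Call the left hand side $T$, and take $z,w,\sigma,\cM$ from Lemma \ref{smooth}. Throughout the proof, $a$ runs over the squarefree numbers up to $w/2$, and $k$ runs over the elements of $\cM$ which are at most $\min(D,x/z)$. By Mertens' theorem,
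\begin{align}\label{harmonic}
\sum_{m\in\cM}\frac1m\ll\frac{\log z}{\log w}\ll W.
\end{align}
We will bound the quantity
\[
S=\sum_{a,k}\frac{\theta(ak)}{ak}
\]
first from below, and then from above in terms of $T$.

Let $m\in\cM$ with $m\le x/z$. Then $am$ is squarefree and at most $x$. Putting $\Lambda_a(d)=\sum_{c\mid a}\lambda_{cd}$, we have
\[
y^{\omega(a)}y^{\omega(m)}\le\theta(am)=\sum_{\substack{d\mid m\\ d\le D}}\Lambda_a(d).
\]
Since $\theta\ge0$ on $[1,x]$, M\"obius inversion shows that each term of this sum satisfies
\[
\Lambda_a(d)=\sum_{k\mid d}\mu(d/k)\theta(ak)\le\sum_{k\mid d}\theta(ak).
\]
We insert this bound, multiply by $m^{\sigma-1}$ and sum over $m$. For $d\le D$ we have
\[
\sum_{\substack{m\in\cM\\ d\mid m}}m^{\sigma-1}\le\frac{D^\sigma}{d}\sum_{m\in\cM}m^{\sigma-1},
\]
and by \eqref{harmonic} the sum of $1/d$ over the multiples $d\in\cM$ of $k$ is $O(W/k)$. Lemma \ref{smooth} therefore gives
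\begin{align}\label{eacha}
\sum_k\frac{\theta(ak)}{k}\ge y^{\omega(a)}e^{G(W)-O(yW)}.
\end{align}

To sum over $a$, put $v=w^{1/(5y)}$, which exceeds $y$ by \eqref{wlarge}. Form a random squarefree number by including each prime $p\le v$ independently with probability $y/(p+y)$. Its logarithm has mean at most $2y\log v\le\frac12\log(w/2)$, so by Markov's inequality
\[
\sum_a\frac{y^{\omega(a)}}{a}\ge\frac12\prod_{p\le v}\Big(1+\frac yp\Big)\ge\frac12\exp\bigg(\sum_{y<p\le v}\Big(\frac yp-\frac{y^2}{p^2}\Big)\bigg)\ge\ell^ye^{-O(yW)}.
\]
In the last step we used Mertens' theorem and $\log v\ge\ell/(60yYW)$. With \eqref{eacha}, this shows that
\[
S\ge\ell^ye^{G(W)-O(yW)}.
\]
It remains to prove that $S\ll W^2\ell T$.

Suppose first that the weights are nonnegative. The products $ak$ are distinct and at most $x$, so
\[
S\le\sum_{n\le x}\frac{\theta(n)}{n}\ll\ell\sum_{d\le D}\frac{\lambda_d}{d}\ll\ell T.
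\]

Now suppose that $\delta\le\frac12$, and allow weights of either sign. We have $\log w\le\ell/(8W)$, so $w\le D^{1/2}$. Given $a$ and $k$, consider the primes $q\nmid k$ with
\[
\frac{x}{2ak}<q\le\frac{x}{ak}.
\]
Since $x\ge D^2$, we have $x/(2ak)\ge D/w\ge D^{1/2}$. Thus at most one prime in this interval divides $k$, none divides $a$, and the number of choices for $q$ is $\gg x/(ak\ell)$.

If $qc$ is a divisor of $akq$ with $qc\le D$, then $c<w$, and so $c\mid a$. It follows that $\theta(akq)=\theta(ak)+\theta(aq)-\theta(a)$, and since $\theta(aq)\ge0$ we get
\begin{align}\label{lift}
\theta(ak)\le\theta(akq)+\theta(a).
\end{align}
When $k=1$ we have $q>x/w>D$, and so $\theta(a)=\theta(aq)$. An integer $n\le x$ has at most $2/\delta\ll W$ representations as $akq$, because $q>D^{1/2}$ and $n/q$ determines $a$ and $k$. Averaging over $q$, first for $k=1$ and then in \eqref{lift}, we conclude with the help of \eqref{harmonic} that
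\[
\sum_a\frac{\theta(a)}{a}\ll W\ell T,\qquad S\ll W\ell T+W\sum_a\frac{\theta(a)}{a}\ll W^2\ell T.\qedhere
\]
\end{proof}

\begin{thm}\label{main}
For each $\varepsilon\in(0,1]$ there is a constant $C$ with the following property. Let $y\ge2$, $0<\delta<1$ and $Y=y^{1/\delta}$, and suppose that $\log x\ge C(yY)^{1+\varepsilon}$. If $\mu^2(n)y^{\omega(n)}\le f(n)\le\tau_y(n)$ for all $n$, then
\[
M^+(f;x,x^\delta)=(\log x)^{y-1}\exp\bigg(y\li\Big(\frac Yy\Big)-\li(Y)+O_\varepsilon\Big(y\log\frac{Y}{1-\delta}\Big)\bigg).
\]
If $\delta\le\frac12$, then the same formula holds for $M(f;x,x^\delta)$.
\end{thm}
\begin{proof}
We have $M\le M^+$, and a majorant with nonnegative weights has mean at most $\sum_d\lambda_d/d$. The upper bounds therefore follow from Proposition \ref{upper} with $g(d)=1/d$, and the lower bounds follow from Proposition \ref{lower}. In both cases we evaluate $G(W)$ by \eqref{Gli}.
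\end{proof}

\begin{cor}\label{threshold}
Let $\delta=\delta(x)\le\frac12$. Then $M(\tau;x,x^\delta)=(\log x)^{1+o(1)}$ as $x\to\infty$ if and only if $\delta^22^{1/\delta}=o(\log\log x)$.
\end{cor}
\begin{proof}
In the range $2^{1/\delta}\le(\log x)^{1/2}$, this follows from \eqref{size} and Theorem \ref{main} with $y=2$ and $\varepsilon=\frac12$. Decreasing $\delta$ can only increase $M$. So outside this range, both $\log M(\tau;x,x^\delta)$ and $\delta^22^{1/\delta}$ exceed $(\log x)^{1/3}$ for large $x$.
\end{proof}

Since the weights in Proposition \ref{upper} are nonnegative, applying them to a sequence requires only upper bounds for the number of terms divisible by $d$. For polynomial values, the case considered in \cite{vdc, erdos}, we get the following bound, which is uniform in $y$.

\begin{cor}
Let $P\in\mathbb{Z}[t]$ be irreducible of degree $r\ge2$. If $N$ is sufficiently large in terms of $P$, and $2\le y\le(\log N)^{1/(r+2)}$, then
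\[
\sum_{n\le N}\tau_y(|P(n)|)\le N(\log N)^{y-1}\exp\big(y\li(y^{r-1})-\li(y^r)+O_P(y\log y)\big).
\]
\end{cor}
\begin{proof}
Let $\rho(d)$ be the number of roots of $P$ modulo $d$. By the classical bound $\rho(p^b)\ll_P1$ and the prime ideal theorem, $g(d)=\rho(d)/d$ is a density. Choose $x\asymp_PN^r$ with $|P(n)|\le x$ for all $n\le N$. For $d\le x^{1/r}$, the number of $n\le N$ with $d\mid P(n)$ is at most $\rho(d)(N/d+1)\ll_PNg(d)$. Now apply Proposition \ref{upper} with $\delta=1/r$ and $\varepsilon=1/(2r+2)$, and use \eqref{Gli}.
\end{proof}

\end{document}
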